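\documentclass[11pt,fleqn]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H^{N-1}}

\title{A Faber--Krahn inequality for the whole low Robin spectrum of nonlinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.} Let $\Omega\subset\R^N$ be a bounded Lipschitz open set and let $1<p<\infty$. To each variational Robin eigenvalue of the $p$-Laplacian we attach the volume of the ball that has it as first eigenvalue. We prove that, with a cut-off of the natural order, these volumes add up to at most $|\Omega|$, and that equality holds only for disjoint unions of balls. The inequality is new also for the Laplacian. It determines exactly which lists of numbers below $c|\Omega|^{-p/N}$ occur as the first Robin eigenvalues of a set of given volume. It also gives the best constants for sums and Riesz means of eigenvalues when the Robin parameter is small compared with the energy.
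\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set with Lipschitz boundary, possibly disconnected. Fix $1<p<\infty$ and $\beta>0$, and write $p'=p/(p-1)$. The variational Robin eigenvalues of the $p$-Laplacian are
\begin{equation}\label{minmax}
\lambda_k=\lambda_{p,k}(\beta,\Omega)=\inf_{\mathcal S\in\Gamma_k}\max_{u\in\mathcal S}Q(u),\qquad
Q(u)=\int_\Omega|\nabla u|^p\,dx+\beta\int_{\de\Omega}|u|^p\,d\HH .
\end{equation}
Here $\Gamma_k$ is the family of compact symmetric subsets of $\{u\in W^{1,p}(\Omega):\|u\|_{L^p}=1\}$ of Krasnoselskii genus at least $k$. For each $\lambda=\lambda_k$ the problem
\[
\begin{cases}
-\Delta_pu=\lambda|u|^{p-2}u&\text{in }\Omega,\\
|\nabla u|^{p-2}\dfrac{\de u}{\de\nu}+\beta|u|^{p-2}u=0&\text{on }\de\Omega
\end{cases}
\]
has a nontrivial solution (see \cite{Le}). If $p=2$, then \eqref{minmax} lists all the eigenvalues with their multiplicities.

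We denote by $\ell_\beta(v)$ the first eigenvalue of a ball of volume $v$, and by $V_\beta$ the inverse function of $\ell_\beta$. Thus $V_\beta(\lambda)$ is the volume of the ball whose first eigenvalue is $\lambda$. Our goal is to find how much volume a set needs in order to have prescribed eigenvalues $\lambda_1,\dots,\lambda_k$.

For a single eigenvalue the answer is the Faber--Krahn inequality
\begin{equation}\label{FK}
V_\beta(\lambda_1)\le|\Omega|,\qquad\text{with equality only if $\Omega$ is a ball.}
\end{equation}
In the linear case the inequality is due to Bossel \cite{Bos} and Daners \cite{Dan}. Kennedy \cite{Ke1} deduced that $2V_\beta(\lambda_2)\le|\Omega|$.

Much less is known for $k\ge3$, even if $p=2$. Existence results for optimal shapes are proved in \cite{BG,Na}, but they do not identify the shapes. In \cite{Ke2} it is shown that $k$ equal balls have a smaller $\lambda_k$ than any other given set of the same volume, once $\beta$ is below a threshold that depends on that set. Antunes, Freitas and Kennedy \cite{AFK} conjectured that there is a threshold independent of the set, growing like $k^{1/N}$; see also \cite[Open Problem 4.38]{BFK}. Freitas and Kennedy \cite{FK} proved the analogous statement among unions of rectangles. In the same class they found the order of growth of the smallest value of $\lambda_1+\dots+\lambda_k$, but not the constant. Counting functions of cuboids, with $\beta$ proportional to the square root of the energy, are studied in \cite{BL}.

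In the nonlinear case, \eqref{FK} was proved in \cite{BD,DF}, and the bound for $\lambda_2$ in \cite{Ke2}. Recently Barbato, Della Pietra and Masiello \cite{BDM} computed the behavior of $\lambda_1$ as $\beta\to+\infty$ and as $\beta\to0$. For a fixed connected set, the second of their expansions has the form
\begin{equation}\label{BDMexp}
\lambda_1=\beta\frac{P(\Omega)}{|\Omega|}-C(\Omega)\,\beta^{p'}+o(\beta^{p'}),
\end{equation}
with an explicit coefficient $C(\Omega)$. By scaling, the effective Robin parameter at energy $\Lambda$ is $\beta\Lambda^{-1/p'}$, so this limit is also relevant to high eigenvalues at fixed $\beta$. The first term of \eqref{BDMexp} suggests that in this regime the spectrum is ruled by the isoperimetric inequality alone. However, \eqref{BDMexp} is not uniform in $\Omega$, and none of the sharp inequalities above constrains the eigenvalues jointly.

Our first result is an exact inequality of this kind, with no restriction on the set or on the number of eigenvalues.

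\begin{thm}\label{main}
There is a constant $c_0=c_0(N,p)>0$ such that, for every bounded Lipschitz open set $\Omega\subset\R^N$ and all $\beta,\Lambda>0$,
\begin{equation}\label{mainineq}
\sum_{k\,:\,\lambda_k\le\Lambda}\min\big\{V_\beta(\lambda_k),\,c_0\Lambda^{-N/p}\big\}\le|\Omega| .
\end{equation}
Equality holds if and only if $\Omega$ is a disjoint union of balls whose volumes belong to the interval $[V_\beta(\Lambda),c_0\Lambda^{-N/p}]$. In that case the terms of the sum are the volumes of the balls.
\end{thm}

The interval is nonempty as soon as $\Lambda\ge C(N,p)\beta^{p'}$. Thus \eqref{mainineq} is sharp at all high energies, and the extremal sets may contain any number of balls, of very different sizes. The cut-off cannot be removed (Remark \ref{rem:cut}).

The difficulty in the proof is that opening a small neck between two balls can lower the first eigenvalue, and only the rise of the second one restores the inequality. We first divide $\Omega$, by solving a minimal partition problem, into pieces that satisfy a Poincar\'e inequality. The cost of isolating each piece is then distributed over the edges of a finite graph. A form of \eqref{FK} in which part of the gradient energy is left unused allows us to bound $Q$ from below by an energy on this graph, with errors proportional to the isolation costs. Finally, we order the pieces so that the gain along each edge exceeds the losses at its two ends.

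The partition is a continuous relative of the expander decompositions of graph theory \cite{KVV,GRST}. The distribution of the costs is a version of the multiflow theorem of Lov\'asz \cite{Lo} and Cherkassky \cite{Ch}, and the estimate on each piece rests on Bossel's level set method.

Theorem \ref{main} gives a complete description of the attainable spectra below the scale $|\Omega|^{-p/N}$. The corresponding question for the first two Dirichlet eigenvalues is studied in \cite{BBF}.

\begin{thm}\label{attain}
Let $m,\beta>0$, $k\ge1$ and $0<\xi_1\le\dots\le\xi_k\le(c_0/m)^{p/N}$. A bounded Lipschitz open set $\Omega$ with $|\Omega|=m$ and $\lambda_j=\xi_j$ for $j=1,\dots,k$ exists if and only if
\begin{equation}\label{cond}
V_\beta(\xi_1)+\dots+V_\beta(\xi_k)\le m .
\end{equation}
If equality holds in \eqref{cond}, then $\Omega$ is a disjoint union of $k$ balls of volumes $V_\beta(\xi_j)$.
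\end{thm}

In this range, minimizing a monotone function of $\lambda_1,\dots,\lambda_k$ is therefore a problem in $k$ real variables (Remark \ref{rem:F}). We also obtain sharp Robin counterparts of the Berezin--Li--Yau inequality \cite{LY}.

\begin{thm}\label{sums}
There is $c_1=c_1(N,p)>0$ such that the following holds for every bounded Lipschitz open set $\Omega$.
\begin{itemize}
\item[(i)] If $\beta\le c_1(k/|\Omega|)^{(p-1)/N}$, then
\[
\lambda_1+\dots+\lambda_k\ge k\,\ell_\beta(|\Omega|/k),
\]
with equality if and only if $\Omega$ is a disjoint union of $k$ equal balls.
\item[(ii)] If $q\ge0$ and $\beta\le c_12^{-q/N}\Lambda^{1/p'}$, then
\[
\sum_{\lambda_k\le\Lambda}(\Lambda-\lambda_k)^q\le|\Omega|\max_{0<\lambda\le\Lambda}\frac{(\Lambda-\lambda)^q}{V_\beta(\lambda)},
\]
with equality for a ball whose first eigenvalue realizes the maximum.
\end{itemize}
\end{thm}

Since $\lambda_k$ is at least the mean of $\lambda_1,\dots,\lambda_k$, part (i) contains as a special case the inequality conjectured in \cite{AFK}, in a range of the predicted order. We do not determine the best values of $c_0$ and $c_1$.

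Section \ref{prelim} collects some auxiliary statements, which are proved in Appendix \ref{app}. Theorem \ref{main} is proved in Section \ref{sec:main}, and Theorems \ref{attain} and \ref{sums} in Section \ref{sec:small}.

\section{Some properties of the Robin eigenvalues}\label{prelim}

We use the theory of sets of finite perimeter as in \cite{AFP}. We write $\de^*F$ for the reduced boundary of $F$, and $F^{(0)}$, $F^{(1)}$ for its points of density $0$ and $1$. Every set of finite perimeter is represented by $F^{(1)}$, and $P(F;E)=\HH(\de^*F\cap E)$. The isoperimetric inequality reads $P(F)\ge\sigma_N|F|^{1-1/N}$, where $\sigma_N=N\omega_N^{1/N}\ge2$.

The eigenvalues are non-decreasing in $\beta$ and satisfy $\lambda_{p,k}(t^{1-p}\beta,t\Omega)=t^{-p}\lambda_{p,k}(\beta,\Omega)$. The basic properties of the genus give two further facts.
\begin{itemize}
\item[(G1)] If $g:W^{1,p}(\Omega)\to\R^{k-1}$ is odd and continuous, and $Q(u)\ge t\int_\Omega|u|^p$ whenever $g(u)=0$, then $\lambda_k\ge t$.
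\item[(G2)] If $k$ components of $\Omega$ have first eigenvalue at most $t$, then $\lambda_k\le t$.
\end{itemize}

Next we describe the first eigenvalue of a ball. We set $\zeta=\frac1{8(N+1)}$.

\begin{prop}\label{ball}
The function $\ell_\beta$ is a decreasing bijection of $(0,\infty)$. It is continuous and strictly increasing in $\beta$, and $\ell_\beta(v)\le\sigma_N\beta v^{-1/N}$. Moreover, there are $\beta_1(N,p)>0$ and $A(N)\ge1$ with the following properties for $\beta\le\beta_1$. On $(0,N+2]$ the function $\ell_\beta$ is smooth and strictly convex, and
\begin{equation}\label{ball1}
\ell_\beta(v)\ge\beta v^{-1/N},\qquad \frac1{N+1}\le-\frac{v\,\ell_\beta'(v)}{\ell_\beta(v)}\le1 .
\end{equation}
If $v\le1$, then $(1+\zeta)\ell_\beta(2v)<(1-\zeta)\ell_\beta(v)$, and
\begin{equation}\label{ball2}
A^{-1}\le-\beta v^{-1-1/N}V_\beta'(\lambda)\le A\qquad\text{whenever }|\lambda-\ell_\beta(v)|\le\zeta\ell_\beta(v).
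\end{equation}
\end{prop}

The Faber--Krahn inequality does not use all the gradient energy where $|\nabla u|/u$ is large. To express this, we put
\[
Q_E(u)=\int_E|\nabla u|^p\,dx+\beta\int_{\de^*E}|u|^p\,d\HH,\qquad \eta(\gamma)=(p-1)2^{p'}\gamma^{\frac1{p-1}} .
\]

\begin{lem}\label{spare}
Let $E$ be a bounded set of finite perimeter with $|E|>0$, let $G\subset E$ be measurable, and let $\gamma\ge\beta$. If $u\ge0$ is Lipschitz with compact support in $\R^N$ and $w=u^p$, then
\[
Q_E(u)\ge\ell_\beta(|E|)\int_Ew\,dx+\gamma\int_G\big(|\nabla w|-\eta(\gamma)w\big)\,dx .
\]
\end{lem}

The last lemma provides a set $G$ on which the negative term can be absorbed. Recall that $\omega\ge0$ is a median of $w$ on $E$ if both $E\cap\{w>\omega\}$ and $E\cap\{w<\omega\}$ have measure at most $|E|/2$.

\begin{lem}\label{trunc}
Let $\alpha,\theta\in(0,1)$, $h>0$ and $0<\eta<\alpha\theta h/8$. Let $E$ be a set of finite perimeter with $0<|E|\le1$ such that
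\begin{equation}\label{reliso}
h\min\{|E\cap F|,|E\setminus F|\}^{1-\alpha}\le P(F;E)\qquad\text{for all $F$ of finite perimeter.}
\end{equation}
Let $w\ge0$ be Lipschitz with compact support, and let $\omega$ be a median of $w$ on $E$. Then there are numbers $(1-\theta)\omega\le a\le\omega\le b\le(1+\theta)\omega$ such that
\[
\eta\int_{E\cap\{w\notin[a,b]\}}w\,dx\le\frac12\int_{E\cap\{w\notin[a,b]\}}|\nabla w|\,dx .
\]
\end{lem}

\section{The inequality for the whole spectrum}\label{sec:main}

In this section we use the following constants, which depend only on $N$:
\begin{gather*}
\alpha=\frac1{2N},\qquad K=81A^2,\qquad \theta=\frac1{8K},\qquad M=3K(2N+1),\\
\eps=\frac{\zeta}{3K},\qquad L=\frac N\eps,\qquad h=\alpha\eps,\qquad h_0=hL^{-N\alpha}.
\end{gather*}
We define $\gamma_0$ by $\eta(\gamma_0)=h_0/4$, and we put $\Theta=\gamma_0h_0/4$ and $\gamma=2M\beta$. By Proposition \ref{ball}, we can fix $\Lambda_0=\Lambda_0(N,p)>0$ so small that the condition
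\begin{equation}\label{standing}
\ell_\beta(1)\le\Lambda_0
\end{equation}
implies
\begin{equation}\label{small}
\beta\le\beta_1,\quad \gamma\le\gamma_0,\quad \eta(\gamma)<\frac{\alpha\theta h}8,\quad 6M\eta(\gamma)\le\eps,\quad 2\Lambda_0+\beta\le\frac\Theta2 .
\end{equation}
We assume \eqref{standing} until the proof of Theorem \ref{main}, and we write $\ell=\ell_\beta$.

A Caccioppoli partition $\mathcal E$ of $\Omega$ is an at most countable partition, up to a null set, into sets of positive measure with $\sum_{E\in\mathcal E}P(E;\Omega)<\infty$. Its interface is $\Sigma=\Omega\cap\bigcup_{E\in\mathcal E}\de^*E$. By \cite[Theorem 4.17]{AFP}, $\HH$-almost every point of $\Omega$ either has density one for some piece or lies in the reduced boundary of exactly two pieces. At $\HH$-almost every point of $\de\Omega$ the set $\Omega$ has density $1/2$, so such a point lies in at most one $\de^*E$. Hence, for continuous $w\ge0$,
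\begin{equation}\label{struct}
\sum_{E\in\mathcal E}\int_{\de^*E}w\,d\HH\le\int_{\de\Omega}w\,d\HH+2\int_\Sigma w\,d\HH .
\end{equation}

\begin{prop}\label{partition}
There is a Caccioppoli partition $\mathcal E$ of $\Omega$ whose pieces have measure at most $L^N$ and satisfy \eqref{reliso}, and which has the following property. The measure $\mu$ with density $\eps\max\{|E|^{-\alpha},1\}$ on each $E\in\mathcal E$ is finite, and for every $F\subset\Omega$ of finite perimeter
\begin{align}
\HH(\Sigma\cap F^{(1)})&\le P(F;\Omega)+2\mu(F),\label{T1}\\
\HH(\Sigma\cap F^{(1)})&\le P(F;\Omega)+\mu(F\setminus E)\qquad\text{if $E\in\mathcal E$ and }|E\cup F|\le L^N.\label{T2}
\end{align}
\end{prop}

\begin{proof}
Among the partitions with pieces of measure at most $L^N$, we minimize
\[
\mathcal J(\mathcal E)=\HH(\Sigma)-\eps\sum_{E\in\mathcal E}|E|^{1-\alpha}.
\]
Let $v_1\ge v_2\ge\dots$ be the volumes of the pieces, so that $v_i\le|\Omega|/i$. Since $1-\alpha=\alpha+(1-1/N)$, the isoperimetric inequality and \eqref{struct} give
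\[
\sum_{i>n}v_i^{1-\alpha}\le\Big(\frac{|\Omega|}{n}\Big)^{\alpha}\,\frac{P(\Omega)+2\HH(\Sigma)}{\sigma_N}.
\]
Thus $\HH(\Sigma)$ is bounded along a minimizing sequence, and the tails of the series are uniformly small. Partitions ordered by volume and with bounded interface are compact for the convergence in measure \cite[Theorem 4.19]{AFP}. By lower semicontinuity of the perimeter, a minimizer exists. The same estimate shows that $\mu$ is finite.

Split a piece $E$ of volume $v$ into $E\cap F$ and $E\setminus F$, and let $m\le v/2$ be the smaller of the two volumes. The interface grows by at most $P(F;E)$. Minimality and concavity give
\[
P(F;E)\ge\eps\big(m^{1-\alpha}+(v-m)^{1-\alpha}-v^{1-\alpha}\big)\ge\eps\alpha\, m^{1-\alpha},
\]
which is \eqref{reliso}.

Removing $F$ from a piece $E'$ lowers $\eps|E'|^{1-\alpha}$ by at most $\eps|E'|^{-\alpha}|F\cap E'|\le\mu(F\cap E')$. To prove \eqref{T2}, add $F$ to $E$ and remove it from the other pieces. Up to a null set, the new interface lies in $(\Sigma\setminus F^{(1)})\cup(\de^*F\cap\Omega)$, and \eqref{T2} follows by minimality.

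To prove \eqref{T1}, remove $F$ from all the pieces and cut it into new pieces along a cubic grid of side $L$. Averaging over translations, we can place the grid so that it meets $F^{(1)}$ in a set of $\HH$-measure at most $N|F|/L\le\mu(F)$. The same comparison then gives \eqref{T1}.
\end{proof}

We call a piece $E$ \emph{large} if $|E|>1$, \emph{small} if $\ell(|E|)>4\Lambda_0$, and \emph{medium} otherwise. By \eqref{standing} the three classes are disjoint. Let $\Omega_l$ and $\Omega_s$ be the unions of the large and of the small pieces, and put $E_0=\Omega_l\cup\Omega_s$. There are finitely many large pieces, say $n_0$, and finitely many medium ones, say $E_1,\dots,E_n$, with volumes $v_1,\dots,v_n$.

For $I\subset\{1,\dots,n\}$ we put $E_I=\bigcup_{i\in I}E_i$ and
\begin{equation}\label{cut}
\mathcal C(I)=\min_{U\subset\Omega}\big\{P(U;\Omega)+\mu(U\triangle E_I)\big\}.
\end{equation}
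The minimum exists by the direct method. The \emph{isolation cost} of $E_i$ is $s_i=\mathcal C(\{i\})$, and we let $W_i$ be a corresponding minimizer. Testing with the empty set gives $s_i\le\eps v_i^{1-\alpha}$. Also $|W_i\triangle E_i|\le s_i/\eps\le1$, so \eqref{T2} applies to $E_i$ and $W_i$. Adding the contribution of $\de^*W_i$, we obtain
\begin{equation}\label{isol}
s_i\le\eps v_i^{1-\alpha},\qquad |E_i\setminus W_i|\le\frac{s_i}\eps,\qquad \HH(\Sigma\setminus W_i^{(0)})\le2s_i .
\end{equation}

The next statement is the fractional Lov\'asz--Cherkassky theorem in our setting. We prove it by the usual duality argument.

\begin{prop}\label{flow}
There are numbers $f_{ij}=f_{ji}\ge0$, for $0\le i,j\le n$, with $f_{ii}=0$, such that
\[
\sum_{j=0}^nf_{ij}=s_i\quad(1\le i\le n),\qquad \sum_{i\in I,\ j\notin I}f_{ij}\le\mathcal C(I)\quad(I\subset\{1,\dots,n\}).
\]
\end{prop}

\begin{proof}
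The second condition with $I=\{i\}$ gives $\sum_jf_{ij}\le s_i$, so in the first one it is enough to require ``$\ge$''. By Farkas' lemma we have to show the following. If $y_I\ge0$, $\rho_i\ge0$, $\rho_0=0$ and
\[
\rho_i+\rho_j\le\sum_Iy_I|\chi_I(i)-\chi_I(j)|\qquad\text{for }0\le i<j\le n,
\]
then $\sum_i\rho_is_i\le\sum_Iy_I\,\mathcal C(I)$.

On vectors $z=(z_I)_I$ consider the seminorm $\|z\|=\sum_Iy_I|z_I|$. Put $e_i=(\chi_I(i))_I$, so that $\|e_i-e_j\|\ge\rho_i+\rho_j$ for $i\ne j$, and define $g_i(z)=(\rho_i-\|z-e_i\|)_+$. At each point at most one $g_i$ is positive. If $g_i(z)>0$ and $g_j(z')>0$ with $i\neq j$, the triangle inequality gives $g_i(z)+g_j(z')\le\|z-z'\|$. Since each $g_i$ is $1$-Lipschitz, in all cases
\begin{equation}\label{lip}
\sum_i|g_i(z)-g_i(z')|\le\|z-z'\| .
\end{equation}

Let $U_I$ be a minimizer in \eqref{cut}. Set $Z(x)=(\chi_{U_I}(x))_I$ and $e(x)=(\chi_{E_I}(x))_I$, and note that $g_i\circ e=\rho_i\chi_{E_i}$. The sets $\{g_i\circ Z>\tau\}$, with $0<\tau<\rho_i$, are competitors for $s_i$. By the coarea formula,
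\[
\rho_is_i\le|D(g_i\circ Z)|(\Omega)+\int_\Omega|g_i\circ Z-g_i\circ e|\,d\mu .
\]
The map $Z$ takes finitely many values, so its derivative is concentrated on its jump set. We sum over $i$, and apply \eqref{lip} to the two traces of $Z$ on the jump set and to the pair $Z(x),e(x)$. This gives
\[
\sum_i\rho_is_i\le\sum_Iy_I\big(P(U_I;\Omega)+\mu(U_I\triangle E_I)\big)=\sum_Iy_I\,\mathcal C(I).\qedhere
\]
\end{proof}

We can now compare $Q$ with an energy on the graph with vertices $0,\dots,n$. For $u\in W^{1,p}(\Omega)$ let $X_0=0$ and $X_i=v_i^{-1}\int_{E_i}|u|^p\,dx$ for $i\ge1$, and put
\[
\mathcal F(X)=\sum_{i=1}^n\big(\ell(v_i)v_i-26\beta s_i\big)X_i+K\beta\sum_{0\le i<j\le n}f_{ij}|X_i-X_j| .
\]

\begin{prop}\label{reduction}
For every $u\in W^{1,p}(\Omega)$,
\begin{multline}\label{red}
Q(u)\ge\mathcal F(X)+2\Lambda_0\int_{\Omega_s}|u|^p\,dx-\beta\int_{\Omega_l}|u|^p\,dx\\
+\Theta\sum_{E\text{ large or medium}}\min\Big\{\int_Eu_+^p\,dx,\int_Eu_-^p\,dx\Big\}.
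\end{multline}
\end{prop}

\begin{proof}
Both sides are continuous in $W^{1,p}(\Omega)$, so we may assume that $u$ is Lipschitz with compact support in $\R^N$. Suppose first that $u\ge0$, and let $w=u^p$. Put $\delta_E=1$ if $u$ vanishes on at least half of $E$, and $\delta_E=0$ otherwise. We shall prove that
\begin{equation}\label{redpos}
Q(u)\ge\mathcal F(X)+2\Lambda_0\int_{\Omega_s}w\,dx-\beta\int_{\Omega_l}w\,dx+\Theta\sum_{E\text{ large or medium}}\delta_E\int_Ew\,dx .
\end{equation}
For a general $u$, \eqref{red} then follows by adding the inequalities for $u_+$ and $u_-$. Indeed, $\mathcal F$ is subadditive, and on each piece one of $u_\pm$ vanishes on at least half of the piece.

\emph{Estimates on the pieces.} If $\delta_E=1$, then \eqref{reliso}, the coarea formula and $|E|\le L^N$ give $\int_E|\nabla w|\ge h_0\int_Ew$. We apply Lemma \ref{spare} with $G=E$ and with $\gamma_0$ in place of $\gamma$. Since $\gamma_0/2\ge M\beta$, we get
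\begin{equation}\label{half}
Q_E(u)\ge\big(\ell(|E|)+\Theta\big)\int_Ew\,dx+M\beta\int_E|\nabla w|\,dx\qquad\text{if }\delta_E=1 .
\end{equation}

For an arbitrary piece we apply the lemma with $G=E$ and $\gamma=2M\beta$, noting that $\gamma\eta(\gamma)\le\beta/4$ by \eqref{small}. The density of $3K\beta\mu$ is at most $\beta/4$ on a large piece. On a small piece, by \eqref{ball1}, it is at most $\ell(|E|)/4$, and also $\beta\le\ell(|E|)$. Together with \eqref{half}, this gives
\begin{equation}\label{ground}
Q_E(u)-M\beta\int_E|\nabla w|\,dx-3K\beta\int_Ew\,d\mu\ge
\begin{cases}
2\Lambda_0\int_Ew\,dx&\text{if $E$ is small},\\
(\Theta\delta_E-\beta)\int_Ew\,dx&\text{if $E$ is large}.
\end{cases}
\end{equation}

On a medium piece $E_i$, let $\omega_i$ be a median of $w$, with $\omega_i=0$ if $\delta_{E_i}=1$. Let $a_i,b_i$ be given by Lemma \ref{trunc} with $\eta=\eta(\gamma)$. Since $\omega_i\le2X_i$, we have
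\begin{equation}\label{ab}
b_i\le3X_i,\qquad b_i-a_i\le4\theta X_i .
\end{equation}
Define
\[
G_i=\big(E_i\cap\{w\notin[a_i,b_i]\}\big)\cup(E_i\setminus W_i),\qquad D_i=\int_{G_i}|\nabla w|\,dx .
\]
By Lemma \ref{trunc} and \eqref{isol}, $\int_{G_i}(|\nabla w|-\eta w)\ge\frac12D_i-\eta b_is_i/\eps$. Hence Lemma \ref{spare} and \eqref{small} if $\delta_{E_i}=0$, or \eqref{half} if $\delta_{E_i}=1$, yield
\begin{equation}\label{medium}
Q_{E_i}(u)\ge\big(\ell(v_i)+\Theta\delta_{E_i}\big)v_iX_i+M\beta D_i-\beta s_iX_i .
\end{equation}

\emph{Estimates on the level sets.} Put $G=E_0\cup G_1\cup\dots\cup G_n$. For almost every $\tau>0$, the open set $U=\Omega\cap\{w>\tau\}$ has finite perimeter, and $\HH$-almost every point of $\Omega\cap\{w=\tau\}$ belongs to a piece. For such $\tau$ let
\begin{gather*}
I=\{i:\tau<a_i\},\qquad J=\{i:a_i\le\tau\le b_i\},\qquad U'=U\setminus\bigcup_{i\in J}W_i,\\
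d(\tau)=(2N+1)\HH(G\cap\{w=\tau\})+\mu(U\cap E_0).
\end{gather*}
A point of $E_i\cap\{w=\tau\}$ that is not in $G$ has $i\in J$ and lies in $W_i$. Therefore
\[
P(U';\Omega)\le\HH(G\cap\{w=\tau\})+\sum_{i\in J}P(W_i;\Omega).
\]
For $i\notin J$, let $Y_i=E_i\setminus U$ if $i\in I$, and $Y_i=E_i\cap U$ otherwise. Then $|Y_i|\le v_i/2$, and \eqref{reliso} gives
\begin{equation}\label{minority}
\mu(Y_i)\le\eps|Y_i|^{1-\alpha}\le2N\,\HH(G_i\cap\{w=\tau\}).
\end{equation}
The set $U'\triangle E_I$ is covered by $U\cap E_0$, the sets $Y_i$ with $i\notin J$, and the sets $W_i\triangle E_i$ with $i\in J$. Thus
\begin{equation}\label{level}
\sum_{i\in I,\,j\notin I}f_{ij}\le\mathcal C(I)\le P(U';\Omega)+\mu(U'\triangle E_I)\le d(\tau)+\sum_{i\in J}s_i .
\end{equation}

Next let $U''=U'\setminus\bigcup_{i\in I}W_i$. It is contained in $(U'\setminus E_I)\cup\bigcup_{i\in I}(E_i\setminus W_i)$, so \eqref{level} implies
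\[
P(U'';\Omega)+\mu(U'')\le d(\tau)+\sum_{i\in I\cup J}s_i .
\]
A point of $U$ that belongs to $W_i^{(0)}$ for all $i\in I\cup J$ has density one for $U''$. Applying \eqref{T1} to $U''$ and using \eqref{isol}, we find
\begin{equation}\label{level2}
\HH(\Sigma\cap U)\le2d(\tau)+4\sum_{i\,:\,b_i\ge\tau}s_i .
\end{equation}

\emph{Conclusion.} By the coarea formula,
\[
\mathcal D:=\int_0^\infty d(\tau)\,d\tau=(2N+1)\Big(\sum_{i=1}^nD_i+\int_{E_0}|\nabla w|\,dx\Big)+\int_{E_0}w\,d\mu .
\]
Integrating \eqref{level2} and \eqref{level} in $\tau$, with $a_0=0$, we get
\[
\int_\Sigma w\,d\HH\le2\mathcal D+4\sum_is_ib_i,\qquad
\sum_{i<j}f_{ij}|a_i-a_j|\le\mathcal D+\sum_is_i(b_i-a_i).
\]
Since $s_i\le\mu(E_i)$, integration of \eqref{minority} gives
\[
s_i|X_i-a_i|\le s_i(b_i-a_i)+\int_{E_i}\operatorname{dist}(w,[a_i,b_i])\,d\mu\le s_i(b_i-a_i)+2ND_i .
\]
Recalling that $\sum_jf_{ij}=s_i$ and using \eqref{ab}, we obtain
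\[
\int_\Sigma w\,d\HH\le2\mathcal D+12\sum_is_iX_i,\qquad
\sum_{i<j}f_{ij}|X_i-X_j|\le2\mathcal D+8\theta\sum_is_iX_i .
\]
Now $8K\theta=1$ and $4+2K\le3K$. Hence \eqref{struct} yields
\[
Q(u)-K\beta\sum_{i<j}f_{ij}|X_i-X_j|\ge\sum_{E\in\mathcal E}Q_E(u)-3K\beta\mathcal D-25\beta\sum_is_iX_i .
\]
Since $M=3K(2N+1)$, inserting \eqref{ground} and \eqref{medium} gives \eqref{redpos}.
\end{proof}

It remains to show that the edge terms in $\mathcal F$ compensate for the losses $26\beta s_i$.

\begin{prop}\label{order}
The medium pieces can be numbered, and numbers $\tau_1,\dots,\tau_n>0$ can be chosen, so that $\lambda_{n_0+n+1}\ge2\Lambda_0$ and
\begin{equation}\label{ord1}
\lambda_{n_0+i}\ge\min\{\tau_i,2\Lambda_0\},\qquad
\sum_{i=1}^nV_\beta(\tau_i)\le\sum_{i=1}^nv_i-\sum_{i=1}^nv_i^{1/N}s_i .
\end{equation}
If all the $s_i$ vanish, then $\tau_i=\ell(v_i)$.
\end{prop}

\begin{proof}
Fix $S\subset\{1,\dots,n\}$. We write $j\to i$ if $i\notin S\cup\{0\}$ and either $j\in S\cup\{0\}$ or $v_j\le v_i/2$. The relations $j\to i$ and $i\to j$ cannot both hold. We use $|X_i-X_j|\ge X_i-X_j$ when $j\to i$, and discard the other edges. This gives $\mathcal F(X)\ge\sum_it_i(S)v_iX_i$, where
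\[
t_i(S)=\ell(v_i)+\frac\beta{v_i}\Big(K\sum_{j\to i}f_{ij}-K\sum_{i\to j}f_{ij}-26s_i\Big).
\]
By \eqref{isol} and \eqref{ball1},
\begin{equation}\label{close}
|t_i(S)-\ell(v_i)|\le3K\eps\beta v_i^{-1/N}\le\zeta\ell(v_i).
\end{equation}
In particular $t_i(S)>0$.

Impose the conditions $\int_E|u|^{p-1}u\,dx=0$ on the large pieces and on the pieces $E_i$ with $i\in S$. On each of these pieces the minimum in \eqref{red} equals $\frac12\int_E|u|^p$. Since $\Theta/2\ge2\Lambda_0+\beta$, Proposition \ref{reduction} and (G1) give
\[
\lambda_{n_0+\#S+1}\ge\min\Big\{2\Lambda_0,\ \min_{i\notin S}t_i(S)\Big\}.
\]
The choice $S=\{1,\dots,n\}$ gives $\lambda_{n_0+n+1}\ge2\Lambda_0$.

Now number the pieces inductively so that, with $S_i=\{1,\dots,i-1\}$, the index $i$ minimizes $t_j(S_i)$ among $j\ge i$. Put $\tau_i=t_i(S_i)$. The bounds on the eigenvalues in \eqref{ord1} follow.

No $j>i$ has $v_j\ge2v_i$. Otherwise \eqref{close} and Proposition \ref{ball} would give
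\[
t_j(S_i)\le(1+\zeta)\ell(2v_i)<(1-\zeta)\ell(v_i)\le\tau_i .
\]
Hence, for $S=S_i$, there is no edge $i\to j$, and
\[
\tau_i=\ell(v_i)+\frac\beta{v_i}(K\phi_i-26s_i),\qquad\text{where }\ \phi_i=\sum_{j\,:\,j<i\text{ or }v_j\le v_i/2}f_{ij}.
\]
Let $r_i=v_i^{1/N}$ and $r_0=0$. The mean value theorem, \eqref{close} and \eqref{ball2} give
\[
V_\beta(\tau_i)\le v_i-\frac KAr_i\phi_i+26A\,r_is_i .
\]

An edge with $0\le j<i$ contributes $(r_i+r_j)f_{ij}$ to $\sum_ir_is_i$, and at least $r_if_{ij}$ to $\sum_ir_i\phi_i$. If $j=0$ or $v_j<2v_i$, then $r_i+r_j\le3r_i$. If $v_j\ge2v_i$, the edge also contributes $r_jf_{ij}$ to the second sum. Therefore $\sum_ir_is_i\le3\sum_ir_i\phi_i$. As $K/(3A)-26A=A\ge1$, the last inequality in \eqref{ord1} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $c_0=\Lambda_0^{N/p}$. The statement is invariant under scaling, so we may take $\Lambda=\Lambda_0$. The cut-off is then equal to $1$.

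Assume first \eqref{standing}. By Proposition \ref{order}, only indices $k\le n_0+n$ occur in the sum, and $\lambda_{n_0+i}\le\Lambda_0$ implies $\lambda_{n_0+i}\ge\tau_i$. Thus
\begin{equation}\label{chain}
\sum_{\lambda_k\le\Lambda_0}\min\{V_\beta(\lambda_k),1\}\le n_0+\sum_{i=1}^nV_\beta(\tau_i)\le n_0+\sum_{i=1}^nv_i-\sum_{i=1}^nv_i^{1/N}s_i\le|\Omega| ,
\end{equation}
because every large piece has volume greater than $1$.

Suppose that equality holds throughout \eqref{chain}. Then there are no large or small pieces, all the $s_i$ vanish, and $\lambda_i=\tau_i=\ell(v_i)\le\Lambda_0$ for $i\le n$. From $s_i=0$ we get $W_i=E_i$ and $P(E_i;\Omega)=0$. So $E_i$ is a union of components of $\Omega$, and by \eqref{reliso} it is a single component.

Let $\kappa_i\ge\ell(v_i)$ be the first eigenvalue of $E_i$. By \eqref{red}, a function supported in $E_i$ with $\int_{E_i}|u|^{p-1}u=0$ has Rayleigh quotient at least $2\Lambda_0$. We impose this condition on the $j-1$ components with the smallest $\kappa_i$ and use (G1). Since $\lambda_j\le\Lambda_0$, it follows that $\lambda_j$ is at least the $j$-th smallest of the $\kappa_i$. Hence $\sum_i\kappa_i\le\sum_i\ell(v_i)$, so $\kappa_i=\ell(v_i)$ for all $i$. By the equality case of \eqref{FK} (see \cite[Theorem 1.1]{BD}), each $E_i$ is a ball. Its volume lies in $[V_\beta(\Lambda_0),1]$.

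Conversely, let $\Omega$ be a disjoint union of balls with volumes $1\ge v_1\ge\dots\ge v_n\ge V_\beta(\Lambda_0)$. By (G2), $\lambda_j\le\ell(v_j)\le\Lambda_0$, so the $j$-th term of the sum is at least $v_j$. In view of \eqref{chain}, it equals $v_j$ and there are no other terms.

Finally, let $\ell_\beta(1)>\Lambda_0$, and choose $\beta_0<\beta$ with $\ell_{\beta_0}(1)=\Lambda_0$. For both parameters every term of the sum equals $1$, and the number of terms does not increase when we pass from $\beta_0$ to $\beta$. So \eqref{mainineq} follows from the case of $\beta_0$. Equality would force $\Omega$ to be a union of balls of volume $1$, but then the sum for $\beta$ would be empty. Hence the inequality is strict, in agreement with the fact that the interval in the statement is empty.
\end{proof}

\section{The case of small \texorpdfstring{$\beta$}{beta}}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{attain}]
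Take $\Lambda=(c_0/m)^{p/N}$, so that the cut-off in \eqref{mainineq} is $m$. By \eqref{FK}, every eigenvalue of a set of volume at most $m$ satisfies $V_\beta(\lambda_j)\le m$, so the cut-off is inactive. The necessity of \eqref{cond} and the last assertion are thus contained in Theorem \ref{main}.

Conversely, assume \eqref{cond}, and let $\Omega^*$ be a union of $k$ balls with disjoint closures and volumes $V_\beta(\xi_j)$. By the equality case of Theorem \ref{main}, $\lambda_{p,j}(\beta,\Omega^*)=\xi_j$ for $j\le k$. We reach the volume $m$ by adding finitely many separate balls, so small that their first eigenvalues exceed $\Lambda$. Call the resulting set $\Omega$. By (G2), $\lambda_{p,j}(\beta,\Omega)\le\xi_j$.

Suppose that some $\mathcal S\in\Gamma_j$ has $\max_{\mathcal S}Q<\xi_j$. The restriction to $\Omega^*$ of each $u\in\mathcal S$ is then nonzero and has Rayleigh quotient at most $Q(u)$. The normalized restrictions form a compact symmetric set of genus at least $j$, which contradicts $\lambda_{p,j}(\beta,\Omega^*)=\xi_j$.
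\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
(i) By scaling we may assume that $|\Omega|=k$ and $\beta\le c_1\le\beta_1$. Put $D=-\ell_\beta'(1)$ and $\Lambda=\ell_\beta(1)+D$. By Proposition \ref{ball}, $\Lambda\le(N+2)D$ and $\Lambda\le2\sigma_N\beta$. If $c_1$ is small, the cut-off $V=c_0\Lambda^{-N/p}$ is therefore at least $N+2$. We claim that, for every $\lambda>0$,
\[
\Lambda-\lambda\le D\min\{V_\beta(\lambda),V\},\qquad\text{with equality only if }V_\beta(\lambda)=1 .
\]
If $V_\beta(\lambda)\le N+2$, this is the tangent line inequality at $1$ for the strictly convex function $\ell_\beta$. Otherwise it follows from $\Lambda-\lambda<(N+2)D$. Theorem \ref{main} now gives
\[
\sum_{j=1}^k(\Lambda-\lambda_j)\le\sum_{\lambda_j\le\Lambda}(\Lambda-\lambda_j)\le Dk,
\]
that is, $\lambda_1+\dots+\lambda_k\ge k\ell_\beta(1)$. In the case of equality, \eqref{mainineq} is an equality and all its terms equal $1$. Hence $\Omega$ consists of $k$ balls of volume $1$. For such a set equality does hold, by (G2).

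(ii) Let $R$ be the maximum in the statement. Testing with $\lambda=\Lambda/2$ and using $V_\beta(\lambda)\le(\sigma_N\beta/\lambda)^N$, we find
\[
\Lambda^q\le R\,2^q(2\sigma_N\beta/\Lambda)^N\le R\,c_0\Lambda^{-N/p},
\]
provided that $2\sigma_Nc_1\le c_0^{1/N}$. Thus $(\Lambda-\lambda_k)^q\le R\min\{V_\beta(\lambda_k),c_0\Lambda^{-N/p}\}$ whenever $\lambda_k\le\Lambda$, and it remains to sum and use \eqref{mainineq}. For a ball whose first eigenvalue realizes the maximum, the first term alone equals $R|\Omega|$.
\end{proof}

We close with three remarks.

\begin{rem}\label{rem:cut}
The cut-off in \eqref{mainineq} has the correct order. Let $\Omega$ be a ball of volume $1$ and let $\Lambda$ be its second Dirichlet eigenvalue, so that $\lambda_2\le\Lambda$ for every $\beta$. If $c_0$ were replaced by a number at least $\Lambda^{N/p}$, the first term of the sum would be $|\Omega|$ and the second would be positive.
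\end{rem}

\begin{rem}\label{rem:F}
Let $F(\xi_1,\dots,\xi_k)$ be continuous, non-decreasing in each variable and positively homogeneous of degree one, with $F(\xi)\ge\delta\xi_k$ for some $\delta>0$. Fix the volume $m$. If $F(\lambda_1,\dots,\lambda_k)$ is no larger for $\Omega$ than for $k$ equal balls, then
\[
\lambda_k\le\delta^{-1}F(1,\dots,1)\,\sigma_N\beta(k/m)^{1/N}.
\]
For small $\beta$, Theorem \ref{attain} therefore applies to every such $\Omega$. Unless $\Omega$ is a union of $k$ balls, \eqref{cond} is strict. We can then dilate the balls of volumes $V_\beta(\lambda_j)$ to total volume $m$, which lowers all $k$ eigenvalues. So for small $\beta$ the minimum of $F$ among Lipschitz sets of volume $m$ exists and is attained only by unions of $k$ balls. Their volumes minimize $F(\ell_\beta(v_1),\dots,\ell_\beta(v_k))$ subject to $v_1\ge\dots\ge v_k>0$ and $\sum_jv_j=m$.
\end{rem}

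\begin{rem}
Fix $\beta$ and $m$. Theorem \ref{sums} and formula \eqref{expball} below give, as $k\to\infty$,
\[
\min_{|\Omega|=m}\frac1k\sum_{j=1}^k\lambda_j=\sigma_N\beta\Big(\frac km\Big)^{1/N}-\frac{N(p-1)}{N+p'}\,\beta^{p'}+O(k^{-1/N}).
\]
The constant in the second term is the coefficient $C(\Omega)$ of \eqref{BDMexp} for a ball.
\end{rem}

\appendix
\section{Appendix}\label{app}

\subsection{Properties of the first Robin eigenvalue}

\begin{proof}[Proof of Proposition \ref{ball}]
Let $Z(|x|)$ be the positive first Dirichlet eigenfunction of the ball on which the first Dirichlet eigenvalue is $1$, and let $\rho_*$ be the radius of this ball. The function $\varphi=(-Z'/Z)^{p-1}$ satisfies
\begin{equation}\label{riccati}
\varphi'+\frac{N-1}\rho\varphi=1+(p-1)\varphi^{p'},\qquad\varphi(0)=0,\qquad\varphi'(0)=\frac1N .
\end{equation}
At a first zero of $\varphi'$ we would have $\varphi''=(N-1)\varphi/\rho^2>0$, which is impossible. So $\varphi$ is an increasing bijection from $[0,\rho_*)$ onto $[0,\infty)$.

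The first Robin eigenfunction of a ball of radius $r$ is $Z(\lambda^{1/p}|x|)$, where
\begin{equation}\label{secular}
\lambda^{1/p'}\varphi(\lambda^{1/p}r)=\beta .
\end{equation}
This proves the assertions on monotonicity and continuity. The upper bound follows by testing with a constant.

Write $\varphi(\rho)=\rho\,\psi(\rho^{p'})$. Then \eqref{riccati} becomes
\[
\psi(y)=\frac1N+(p-1)\,y\int_0^1s^{N-1+p'}\psi(s^{p'}y)^{p'}\,ds .
\]
The contraction principle, applied to holomorphic functions on a small disc, shows that $\psi$ is analytic near $0$. With $\lambda=\beta\chi/r$ and $\xi=\beta^{1/(p-1)}r$, equation \eqref{secular} reads $\chi\,\psi(\xi\chi^{1/(p-1)})=1$. By the implicit function theorem, for small $\xi$,
\begin{equation}\label{expball}
\lambda=\frac\beta r\,\chi\big(\beta^{\frac1{p-1}}r\big),\qquad\chi\text{ smooth},\quad\chi(0)=N,\quad\chi'(0)=-\frac{N(p-1)}{N+p'} .
\end{equation}
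It follows that, as $\beta\to0$, the functions $\ell_\beta$, $v\ell_\beta'$ and $v^2\ell_\beta''$, divided by $\sigma_N\beta v^{-1/N}$, tend to $1$, $-1/N$ and $(N+1)/N^2$ respectively, uniformly on $(0,N+2]$. This gives the strict convexity and \eqref{ball1}.

By \eqref{ball1}, doubling a volume $v\le1$ divides $\ell_\beta$ by at least $2^{1/(N+1)}$, which exceeds $(1+\zeta)/(1-\zeta)$. Hence $(1+\zeta)\ell_\beta(2v)<(1-\zeta)\ell_\beta(v)$, and $|\lambda-\ell_\beta(v)|\le\zeta\ell_\beta(v)$ implies $V_\beta(\lambda)\in[v/2,2v]$. Now \eqref{ball2} follows from $V_\beta'=1/\ell_\beta'(V_\beta)$, \eqref{ball1} and the upper bound for $\ell_\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spare}]
Let $\lambda=\ell_\beta(|E|)$, and define $\phi:[0,|E|]\to\R$ by $\phi(\omega_N\rho^N)=\lambda^{1/p'}\varphi(\lambda^{1/p}\rho)$. By the previous proof $\phi$ increases from $0$ to $\beta$, and integration of \eqref{riccati} gives
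\begin{equation}\label{flux}
\phi(m)\,\sigma_Nm^{1-1/N}=\lambda m+(p-1)\int_0^m\phi^{p'}\,ds .
\end{equation}
Put $m(\tau)=|E\cap\{w>\tau\}|$ and $\Phi(x)=\phi(m(w(x)))$.

For every $t\ge0$, Young's inequality gives $|\nabla u|^p\ge t|\nabla w|-(p-1)t^{p'}w$. We take $t=\Phi+\gamma\chi_G$. Since $\Phi\le\beta\le\gamma$, we obtain
\[
|\nabla u|^p\ge\Phi|\nabla w|-(p-1)\Phi^{p'}w+\gamma\chi_G\big(|\nabla w|-\eta(\gamma)w\big).
\]
By the coarea formula, the bound $\phi\le\beta$, the isoperimetric inequality and \eqref{flux},
\begin{align*}
\int_E\Phi|\nabla w|\,dx+\beta\int_{\de^*E}w\,d\HH
&\ge\int_0^\infty\phi(m(\tau))\,P(E\cap\{w>\tau\})\,d\tau\\
&\ge\lambda\int_Ew\,dx+(p-1)\int_0^\infty\!\!\int_0^{m(\tau)}\phi^{p'}\,ds\,d\tau .
\end{align*}
The decreasing rearrangement $w^*$ of $w|_E$ satisfies $m(w^*(s))\le s$. As $\phi$ is increasing, this implies
\[
\int_{E\cap\{w>\tau\}}\Phi^{p'}\,dx\le\int_0^{m(\tau)}\phi^{p'}\,ds .
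\]
The double integral is therefore at least $\int_E\Phi^{p'}w\,dx$, and the lemma follows.
\end{proof}

\subsection{An elementary truncation inequality}

\begin{proof}[Proof of Lemma \ref{trunc}]
The argument is of Stampacchia type. Put $B=h/(8\eta)$, so that $\alpha\theta B>1$. We choose $b$ and $a$ separately.

For $\tau\ge\omega$ let $m(\tau)=|E\cap\{w>\tau\}|\le1/2$ and $g(\tau)=\int_\tau^\infty m^{1-\alpha}$. By \eqref{reliso} and the coarea formula,
\[
\int_{E\cap\{w>\tau\}}|\nabla w|\,dx\ge hg(\tau),\qquad \int_{E\cap\{w>\tau\}}w\,dx\le\tau m(\tau)+g(\tau).
\]
Since $\eta\le h/4$, the desired inequality holds on $E\cap\{w>b\}$ if $b\in[\omega,(1+\theta)\omega]$ and $\omega m(b)\le Bg(b)$. If $\omega=0$ we take $a=b=0$, and the proof is complete.

Let $\omega>0$ and suppose that there is no such $b$. Then $m>Bg/\omega$ on $[\omega,(1+\theta)\omega]$. Hence $g>0$ in the interior of this interval, $g(\omega)\le\omega/B$, and
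\[
-(g^\alpha)'=\alpha g^{\alpha-1}m^{1-\alpha}\ge\alpha(B/\omega)^{1-\alpha}\qquad\text{almost everywhere.}
\]
Integration gives $(\omega/B)^\alpha\ge\alpha\theta\omega(B/\omega)^{1-\alpha}$. This means $\alpha\theta B\le1$, a contradiction.

For $\tau\le\omega$ let $\tilde m(\tau)=|E\cap\{w<\tau\}|$ and $\tilde g(\tau)=\int_0^\tau\tilde m^{1-\alpha}$. As before,
\[
\int_{E\cap\{w<\tau\}}|\nabla w|\,dx\ge h\tilde g(\tau),\qquad\int_{E\cap\{w<\tau\}}w\,dx\le\omega\tilde m(\tau).
\]
It is enough to find $a\in[(1-\theta)\omega,\omega]$ with $\omega\tilde m(a)\le B\tilde g(a)$. If there were none, we would have $\tilde g(\omega)\le\omega/B$ and $(\tilde g^\alpha)'\ge\alpha(B/\omega)^{1-\alpha}$ almost everywhere on this interval, which gives the same contradiction.
\end{proof}

\end{document}
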